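\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Vf}{V_{\mathrm{fl}}}
\newcommand{\Nr}{N_{\mathrm{reg}}}
\newcommand{\Ni}{N_{\mathrm{irr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\boldsymbol{b}}

\title{Large deviations for subgraphs in scale-free random graphs\\ with given degrees}
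\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a subgraph is overrepresented in a network is usually decided by comparison with a random graph that has the same degrees. We determine the upper tail of subgraph counts in this null model when the degrees follow a power law with tail index $\alpha\in(1,2)$. We treat both the uniform simple graph with given degrees and the inhomogeneous random graph with given weights. For every connected graph $H$ outside a degenerate family, the number of copies of $H$ exceeds its mean by a constant factor with probability $\exp(-n^{2-\alpha+o(1)})$, so the exponent does not depend on $H$. A linear program decides whether the speed is exactly $n^{2-\alpha}$. Whenever it is, we identify the leading constant as the value of an entropy minimization problem. For cliques we obtain both tails. For even cycles of length $k$ the speed is $n^{2-\alpha}(\log n)^{2/k}\log\log n$, with an explicit constant.
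\end{abstract}

\section{Introduction}
A small graph is called a motif of a network if it occurs there much more often than in a random graph with the same degrees~\cite{milo}. To attach a significance level to such a statement, one needs the upper tail of the subgraph count with the degrees held fixed. A central case is that of power-law degrees with finite mean and infinite variance. Typical subgraph counts in this regime have been found for the erased configuration model and for inhomogeneous random graphs~\cite{HLS}, and for uniform simple graphs~\cite{GHSS,Ste}. This paper is about their large deviations.

For Erd\H{o}s--R\'enyi graphs the upper tail problem has a well-developed theory, based on high moments~\cite{JOR,HMS,CHMS}, graph limits~\cite{CV} and nonlinear large deviations~\cite{ChD,CoD}. With prescribed degrees, sharp results are known for dense graphs~\cite{DS} and for regular graphs~\cite{BD,Gun,BK}. In these models all edge probabilities have the same order. In a scale-free graph they range from order $1/n$ to $1$.

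For scale-free graphs, large deviations of subgraph counts have been studied with independent random weights. Stegehuis and Zwart~\cite{SZ} treated triangles. Michielan, Stegehuis and Zwart~\cite{MSZ}, whose paper is our starting point, found the order of the tail probability for $k$-cliques when $\alpha>2-2/k$. For a class of other subgraphs they analyzed the conditional expectation of the count given the weights, and they identified the dependence between overlapping copies as the obstacle to including the randomness of the edges. In both papers the excess copies come from atypically large weights. The rare event thus changes the degree sequence, and the results give no rate for a deviation at a given degree sequence.

We study that problem, in which the edges are the only source of randomness. Apart from a degenerate family, we treat all connected graphs $H$, including those with leaves and those whose copies have no unique typical degree profile. They fall into two classes. For \emph{anchored} graphs the speed is exactly $n^{2-\alpha}$, and we find the rate function (Theorems~\ref{thm:cliques} and~\ref{thm:main}). For \emph{floating} graphs the speed is larger by a diverging factor that is $O(\log n)$. We find its exact asymptotics for all floating Hamiltonian graphs (Theorem~\ref{thm:even}). To our knowledge, neither the speed nor the rate was known before, even for triangles.

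We use the high-moment method of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}, in the conditional form of Harel, Mousset and Samotij~\cite{HMS}. It reduces the problem to counting copies of $H$ after an arbitrary set of edges has been planted. The main new step is to rank the vertices by the larger of two influences, their weight and their planted degree. In terms of this ranking, the planted graph obeys the same linear program as the original one. This lets us show that, at speed $n^{2-\alpha}$, only $O(n^{2-\alpha})$ specific vertex pairs can affect the count.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$, and $f\sim g$ if $f/g\to1$. Graphs on $[n]$ are identified with their edge sets and with their adjacency matrices. A pair of vertices is written $\{u,v\}$, while $uv$ is always the product of the two labels. Relative entropy is denoted by $\KL(\cdot\|\cdot)$, where a number in $[0,1]$ stands for a Bernoulli law. The constants $c,C>0$ do not depend on $n$ and may change from line to line. All estimates are for large $n$.

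\paragraph{Organization of the paper.}
Section~\ref{sec:results} contains the models and results, and Section~\ref{sec:disc} discusses them. Section~\ref{sec:edges} provides the probabilistic tools and Section~\ref{sec:planted} the counting estimates. Theorems~\ref{thm:cliques} and~\ref{thm:main} are proved in Section~\ref{sec:window}, and Theorem~\ref{thm:even} in Section~\ref{sec:even}.

\section{Main results}\label{sec:results}
\subsection{Model}
Fix $\alpha\in(1,2)$ and put $s=1/\alpha\in(\frac12,1)$. The vertices in $[n]$ carry deterministic weights $w_1\ge\dots\ge w_n\ge1$, which depend on $n$.

\begin{assumption}\label{ass}
With $\theta=c_0n^{s}$ for a constant $c_0>0$:
\begin{enumerate}[(i),nosep]
\item $w_v\le C\theta v^{-s}$ for all $v\in[n]$;
\item $w_v\sim\theta v^{-s}$ whenever $v\to\infty$ and $v=o(n)$;
\item for each fixed $h$, $w_h\sim\theta\gamma_h^{-s}$ for some $\gamma_h\in(0,\infty)$.
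\end{enumerate}
\end{assumption}

The basic example is $w_v=\lceil(n/v)^s\rceil$, with $\gamma_h=h$. An i.i.d.\ sample with tail $\bar F(x)\sim x^{-\alpha}$, as in~\cite{MSZ}, is also covered once we condition on it. Indeed, its order statistics can be realized as $\bar F^{-1}(\gamma_v/\gamma_{n+1})$, where $\gamma_1<\gamma_2<\cdots$ form a unit Poisson process, and then Assumption~\ref{ass} holds almost surely. Define
\[
\ell=\sum_vw_v=\Theta(n),\qquad M=(\theta^2/\ell)^\alpha=\Theta(n^{2-\alpha}),\qquad p_{uv}=\phi(w_uw_v/\ell)\quad(u\ne v),
\]
and $p_{vv}=0$. Here $\phi$ is continuous and non-decreasing on $(0,\infty)$, with $0<\phi(x)\le\min(x,1)$, $\phi(x)\sim x$ as $x\to0$, and $\phi(x)\to1$ as $x\to\infty$. Our results hold for each of the following two random graphs $G$.
\begin{itemize}
\item The \emph{inhomogeneous random graph} (IRG) contains each pair $\{u,v\}$ independently with probability $p_{uv}$. The choice $\phi(x)=\min(x,1)$ is the Chung--Lu model~\cite{CL}.
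\item The \emph{uniform random graph} (URG) is uniform among the simple graphs with degrees $w_1,\dots,w_n$, which we assume to be graphical. For this model we set $\phi(x)=x/(1+x)$.
\end{itemize}
Let $H$ have $k$ vertices and $e_H$ edges. For a symmetric array $q$, let $N(H,q)=\sum_f\prod_{e\in E(H)}q_{f(e)}$, where $f$ runs over the injections $V(H)\to[n]$. Then $N(H)=N(H,G)$ is the number of labelled copies of $H$ in $G$.

\subsection{Large deviations for clique counts}
The vertices with weight of order $\sqrt n$ have labels of order $\sqrt M$. If vertex $v$ is placed at $v/\sqrt M$, then the graph they span is described by the kernel $U_0(x,y)=\phi((xy)^{-s})$. For a symmetric measurable $U:(0,\infty)^2\to[0,1]$, let
\[
\cI(U)=\frac12\iint\KL\big(U(x,y)\,\|\,U_0(x,y)\big)\dd x\dd y,\qquad T_{K_k}(U)=\int_{(0,\infty)^k}\prod_{i<j}U(x_i,x_j)\dd\boldsymbol x .
\]

\begin{theorem}\label{thm:cliques}
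Let $k\ge3$ and $a>0$. Then $T_{K_k}(U_0)<\infty$ and
\[
\lim_{n\to\infty}\frac1M\log\Prob\big(N(K_k)\ge(1+a)\E N(K_k)\big)=-\inf\{\cI(U):T_{K_k}(U)\ge(1+a)T_{K_k}(U_0)\}.
\]
If $a<1$ and $\phi<1$ everywhere, as in the URG, then also
\[
\lim_{n\to\infty}\frac1M\log\Prob\big(N(K_k)\le(1-a)\E N(K_k)\big)=-\inf\{\cI(U):T_{K_k}(U)\le(1-a)T_{K_k}(U_0)\}.
\]
Both infima are positive and finite.
\end{theorem}

\subsection{Deviations for subgraph counts}
Let $H$ be connected. We call $H$ \emph{degenerate} if every vertex that is not a leaf is adjacent to at least two leaves. Stars and the single edge are examples. From now on $H$ is non-degenerate, which holds in particular if it has minimum degree at least two.

Let $V$ be the set of non-leaf vertices and $E$ the set of edges inside $V$. Let $\lambda_i$ be the number of leaves adjacent to $i\in V$, and $\Lambda=\sum_i\lambda_i$. For $z\in[0,\infty)^V$ and $e=\{i,j\}\in E$, write $z_e=z_i+z_j-1$. Consider the optimization problem
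\begin{equation}\label{eq:LP}
B=\max_{z\in[0,\infty)^V}\Psi(z),\qquad\Psi(z)=\sum_{i\in V}(1-s\lambda_i)z_i-s\sum_{e\in E}(z_e)_+ .
\end{equation}
Informally, there are about $\theta^\Lambda M^{\Psi(z)}$ copies in which each $i\in V$ has a label of order $M^{z_i}$. Such a vertex has weight of order $n^{\beta_i}$ with $\beta_i=(1-(2-\alpha)z_i)/\alpha$, and in these variables \eqref{eq:LP} is the optimization problem of~\cite{HLS}. We do not require its solution to be unique. Let $F$ be the set of maximizers and $d=\dim F$.

\begin{lemma}\label{lem:LP}
The set $F$ is a polytope in $[0,1]^V$, and the following hold.
\begin{enumerate}[(i),nosep]
\item On the relative interior of $F$, each $e\in E$ satisfies either $z_e=0$ throughout, $z_e>0$ throughout, or $z_e<0$ throughout. We call $e$ \emph{tight}, \emph{sparse} or \emph{saturated}, respectively.
\item $V$ is the union of the sets $V_0,V_{1/2},V_1$ of vertices $i$ for which $z_i$ is identically $0,\frac12,1$ on $F$, and the set $\Vf$ of those for which $z_i$ is not constant on $F$.
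\item Let $\sigma_i$ be $\lambda_i$ plus the number of sparse edges at $i$. At least $2-\sigma_i$ tight edges meet $i$. Moreover, $V\ne V_0$, and $\sigma_i\le1$ for $i\notin V_0$.
\end{enumerate}
\end{lemma}

A tight edge therefore lies inside $V_{1/2}$, lies inside $\Vf$, or joins $V_0$ to $V_1$. These last two sets and $V_{1/2}$ correspond to weights of order $n^{1/\alpha}$, $n^{1-1/\alpha}$ and $\sqrt n$. We call $H$ \emph{anchored} if $V_{1/2}\cup V_1\neq\emptyset$, and \emph{floating} otherwise. Every $H$ with a unique maximizer is anchored.

Besides the kernel $U$, the rate function involves the neighborhoods of the largest hubs. A \emph{profile} is a pair $(U,\nu)$, where $\nu=(\nu_x)_{x>0}$ is a measurable family of laws of a random set $\xi\subseteq\mathbb N$. Here $\xi$ represents the set of hubs adjacent to the vertex with label $xM$. In the typical profile $(U_0,\nu^0)$, the law $\nu_x^0$ includes each $h\in\mathbb N$ independently with probability $\phi((\gamma_hx)^{-s})$. Let
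\[
\cI(U,\nu)=\cI(U)+\int_0^\infty\KL(\nu_x\|\nu^0_x)\dd x,
\]
and let $T(U,\nu)=T^{\rm core}(U)\,T^{\rm hub}(\nu)$, where
\begin{align*}
T^{\rm core}(U)&=\int_{(0,\infty)^{V_{1/2}}}\prod_{i\in V_{1/2}}x_i^{-s\sigma_i}\prod_{\{i,j\}\in E,\ i,j\in V_{1/2}}U(x_i,x_j)\dd\boldsymbol x,\\
T^{\rm hub}(\nu)&=\sum_{f:V_0\to\mathbb N\text{ injective}}\ \prod_{i\in V_0}\gamma_{f(i)}^{-s\sigma_i}\prod_{j\in V_1}\int_0^\infty x^{-s\sigma_j}\,\nu_x\big(f(\partial j)\subseteq\xi\big)\dd x .
\end{align*}
Here $\partial j$ is the set of neighbors of $j$ in $V_0$, and a factor over an empty vertex set equals $1$. The constant $T^0=T(U_0,\nu^0)$ is positive and finite by Proposition~\ref{prop:reduce} below.

\begin{theorem}\label{thm:main}
Let $H$ be connected and non-degenerate, and let $a>0$.
\begin{enumerate}[(i)]
\item If $H$ is anchored, then
\[
\lim_{n\to\infty}\frac1M\log\Prob\big(N(H)\ge(1+a)\E N(H)\big)=-\inf\{\cI(U,\nu):T(U,\nu)\ge(1+a)T^0\}.
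\]
The infimum is positive, finite and continuous in $a$.
\item If $H$ is floating, then $-M^{-1}\log\Prob\big(N(H)\ge(1+a)\E N(H)\big)$ tends to infinity and is $O(\log n)$.
\end{enumerate}
In particular, in both cases the probability is $\exp(-n^{2-\alpha+o(1)})$.
\end{theorem}

The order $\log n$ in (ii) is attained by the path on four vertices in the URG (Section~\ref{sec:path}). For another example, let $H$ have a Hamilton cycle $C_k$. Then
\[
\Psi(z)=\frac k2+\sum_{e\in C_k}\Big(\frac{z_e}2-s(z_e)_+\Big)-s\sum_{e\in E\setminus C_k}(z_e)_+ .
\]
Since $s>\frac12$, we get $B=k/2$, and $z\in F$ exactly when $z_e=0$ on the cycle and $z_e\le0$ on the chords. If $H$ has no independent set of size $k/2$, then $F=\{(\frac12,\dots,\frac12)\}$ and $H$ is anchored. This includes all cliques and odd cycles. Otherwise $F$ is a segment along which every coordinate varies, and $H$ is floating. The next theorem covers this case, which includes the even cycles, the graphs $K_{r,r}$ with $r\ge2$, and $K_4$ minus an edge.

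\begin{theorem}\label{thm:even}
Let $H$ be a Hamiltonian graph on an even number $k\ge4$ of vertices that has an independent set of size $k/2$. Then, for every $a>0$,
\[
-\log\Prob\big(N(H)\ge(1+a)\E N(H)\big)\sim\frac{(a\,\E N(H))^{2/k}}{k\alpha}\,\log\log n=\Theta\big(n^{2-\alpha}(\log n)^{2/k}\log\log n\big).
\]
\end{theorem}

\section{Discussion}\label{sec:disc}
\paragraph{Given versus random degrees.}
With i.i.d.\ weights, the upper tail for triangles is polynomial when $\alpha>4/3$, and it is $\exp(-\Theta(n^{1-3\alpha/4}\log n))$ when $\alpha<4/3$~\cite{SZ}. With given degrees this phase transition disappears, and the probability is far smaller. Our results also show that the rate for the URG coincides with that for the IRG with $\phi(x)=x/(1+x)$.

\paragraph{The exponent $2-\alpha$.}
The intuition is as follows. A pair $\{u,v\}$ has an edge probability of constant order, but not close to $1$, when $uv$ is of order $M$. At each scale of $u$ there are $\Theta(M)$ such pairs, and there are $\Theta(\log n)$ scales. By Lemma~\ref{lem:LP}(iii), a typical copy of $H$ uses such a pair. For an anchored graph it uses one at a fixed scale, so changing $\Theta(M)$ pairs changes the count by a constant factor. For a floating graph the copies are spread over many scales, and no single scale contributes a positive fraction.

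\paragraph{The hub term.}
The integral over $\nu$ allows the edges from one vertex to different hubs to be dependent, so it is not a sum of one-edge entropies. A related correction to the mean-field formula was found for irregular subgraphs of sparse Erd\H{o}s--R\'enyi graphs in~\cite{CHMS}.

\paragraph{Degenerate graphs.}
For a star, the count in the URG is a function of the degrees. For any other degenerate graph it is at most $\sum_f\prod_{i\in V}w_{f(i)}^{\lambda_i}$. As $s\lambda_i>1$, this sum is dominated by the largest hubs, which are pairwise adjacent with high probability. The bound is thus asymptotic to the mean, and the upper tail event is eventually empty.

\paragraph{What remains open.}
We do not find the leading constant for floating graphs outside Theorem~\ref{thm:even}. We treat lower tails only for graphs without leaves and with $F=\{(\frac12,\dots,\frac12)\}$, for which Section~\ref{sec:lower} proves the analogue of Theorem~\ref{thm:cliques}. We also do not determine the minimizers of the variational problems.

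\section{Edge probabilities and high moments}\label{sec:edges}
We first collect some consequences of Assumption~\ref{ass}. Part (i) gives
\begin{equation}\label{eq:basic}
p_{uv}\le C\min\{1,(M/uv)^s\},\qquad\sum_{v\le j}w_v\le C\theta j^{1-s}.
\end{equation}
Passing to subsequences in (ii) and (iii) shows that $w_v\ge c\theta v^{-s}$ for $v\le M\log n$. The vertices $x\le M\log n$ have total weight $o(\ell)$, and all others satisfy $w_1w_x/\ell=o(1)$. Hence, uniformly in $v$,
\begin{equation}\label{eq:leaf}
\sum_xp_{vx}\le w_v,\qquad\sum_{x>M\log n}p_{vx}\sim w_v,\qquad\max_xp_{vx}=o(w_v).
\end{equation}
Since $2-\alpha<1/\alpha$, we also have $M\log^3n\le n^{-c}\theta$.

The next lemma is a version of an estimate of Gao and Ohapkin~\cite{GO}; see also~\cite{GHSS}. We include a short proof by switchings.

\begin{lemma}\label{lem:switch}
Let $A,A'$ be disjoint sets of at most $M\log^3n$ pairs such that $\mathcal C=\{A\subseteq G,\ A'\cap G=\emptyset\}$ has positive probability, and let $e=\{u,v\}\notin A\cup A'$. Then, uniformly, $\Prob(e\in G\mid\mathcal C)\le(1+o(1))p_e$. If $\deg_A(u)=o(w_u)$ and $\deg_A(v)=o(w_v)$, then
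\[
\Prob(e\in G\mid\mathcal C)=(1+o(1))p_e,\qquad\Prob(e\notin G\mid\mathcal C)=(1+o(1))(1-p_e).
\]
\end{lemma}
\begin{proof}
Only the URG needs a proof. Let $\mathcal G^+$ and $\mathcal G^-$ be the sets of graphs in $\mathcal C$ with and without $e$. Let $\Gamma(x)$ be the neighborhood of $x$ in $G\cup A'$. It has $O(\theta)$ elements, so by \eqref{eq:basic} its total degree is $O(\theta^{2-s})=o(\ell)$.

Given $G\in\mathcal G^+$, choose an oriented edge $(x,y)$ of $G\setminus A$ with $x,y\notin\{u,v\}$, $x\notin\Gamma(u)$ and $y\notin\Gamma(v)$. There are $(1-o(1))\ell$ choices. Replacing $e,\{x,y\}$ by $\{u,x\},\{v,y\}$ gives a graph in $\mathcal G^-$, and each such graph arises at most $w_uw_v$ times. Thus $(1-o(1))\ell\,|\mathcal G^+|\le w_uw_v|\mathcal G^-|$.

Given $G\in\mathcal G^-$, choose edges $\{u,x\}$ and $\{v,y\}$ of $G\setminus A$, allowing $x=y$. Then choose an oriented edge $(x',y')$ of $G\setminus A$ with $x',y'\notin\{u,v,x,y\}$, $x'\notin\Gamma(x)$ and $y'\notin\Gamma(y)$. Replacing these three edges by $e,\{x,x'\},\{y,y'\}$ gives a graph in $\mathcal G^+$, and each such graph arises at most $\ell^2$ times. Thus
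\[
(1-o(1))(w_u-\deg_Au)(w_v-\deg_Av)\,\ell\,|\mathcal G^-|\le\ell^2|\mathcal G^+|.
\]
Since $p_e/(1-p_e)=w_uw_v/\ell$, these two bounds on $|\mathcal G^+|/|\mathcal G^-|$ prove the lemma.
\end{proof}

A \emph{window} is a set $\cW$ of pairs $\{u,v\}$ with $uv\le M\log n$. It satisfies $|\cW|=O(M\log^2n)$, and $\deg_\cW(v)=o(w_v)$ uniformly in $v$. For $g\subseteq\cW$, let $p^g$ be the array that equals $1$ on $g$, $0$ on $\cW\setminus g$, and $p$ elsewhere. We abbreviate conditioning on $G\cap\cW=g$, assumed to have positive probability, to conditioning on $g$. For a set $\mathcal F$ of injections, $N_{\mathcal F}(q)$ is the part of $N(H,q)$ coming from $f\in\mathcal F$. We write $q\vee P$ for the entrywise maximum.

\begin{lemma}\label{lem:moment}
Uniformly over windows $\cW$ and $g\subseteq\cW$:
\begin{enumerate}[(i)]
\item $\Prob(G\cap\cW=g)=\me^{o(|\cW|)}\prod_{e\in g}p_e\prod_{e\in\cW\setminus g}(1-p_e)$.
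\item If $f(i)\le M\log n$ for all $i\in V$, then $\Prob(f(H)\subseteq G\mid g)=(1+o(1))\prod_{e\in E(H)}p^g_{f(e)}$.
\item Let $\cD$ be a family of graphs closed under taking subgraphs, and let $r$ be an integer with $re_H\le M\log^2n$. Then
\[
\E\big[N_{\mathcal F}(G)^r\,1_{\{G\in\cD\}}\mid g\big]\le\Big((1+o(1))\max_PN_{\mathcal F}(p^g\vee P)\Big)^r,
\]
where $P$ ranges over the members of $\cD$ that are disjoint from $\cW$ and have at most $re_H$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii), reveal the pairs one at a time and apply Lemma~\ref{lem:switch}. In (ii), the vertices of $f(V)$ have diverging weights, and the image of a leaf meets only one edge of $f(H)$, so the degree condition holds at every step.

For (iii), expand the power as a sum over $f_1,\dots,f_r\in\mathcal F$ and put $P_j=\bigcup_{i\le j}f_i(H)\setminus\cW$. If $G\in\cD$ contains all these copies, then every $P_j$ belongs to $\cD$. By Lemma~\ref{lem:switch},
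\[
\sum_{f_j\in\mathcal F}\Prob\big(f_j(H)\subseteq G\mid g,\ P_{j-1}\subseteq G\big)\le(1+o(1))N_{\mathcal F}(p^g\vee P_{j-1}).
\]
Now sum over $f_r,f_{r-1},\dots,f_1$ in turn.
\end{proof}

For lower bounds we use the elementary fact that
\begin{equation}\label{eq:reverse}
\Prob\big(X\ge(1-\eps)\E X\big)\ge\eps n^{-k}\qquad\text{if }0\le X\le n^k\text{ and }\E X\ge1 .
\end{equation}

\section{Subgraph counts with planted edges}\label{sec:planted}
\subsection{The optimization problem}
\begin{proof}[Proof of Lemma~\ref{lem:LP}]
For $z_i>1$, the slope of $\Psi$ in $z_i$ is $1-s\deg_H(i)<0$. As $\Psi$ is concave and piecewise linear, $F$ is a polytope in $[0,1]^V$. Since $\Psi$ is constant on $F$, each convex function $(z_e)_+$ is affine on $F$. Hence $z_e$ does not change sign on $F$, which gives (i).

Let $z^*$ be in the relative interior of $F$. Consider the affine space defined by $z_i=0$ for $i\in V_0$ and $z_e=0$ for tight $e$. Near $z^*$ its points are non-negative, and $\Psi$ is affine on it, hence constant. So this space is the affine hull of $F$. A coordinate $z_i$ is constant on it only if the component of $i$ in the graph of tight edges meets $V_0$ or contains an odd cycle. The value is then $0$ or $1$ in the first case and $\frac12$ in the second. This proves (ii).

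Let $t_i$ be the number of tight edges at $i$. The right derivative of $\Psi$ in $z_i$ at $z^*$ is $1-s(\sigma_i+t_i)\le0$. If $i\notin V_0$, the left derivative is $1-s\sigma_i\ge0$. As $1<1/s<2$, we get $\sigma_i+t_i\ge2$, and $\sigma_i\le1$ for $i\notin V_0$. If $V=V_0$, then all edges in $E$ are saturated, so $\lambda_i\ge2$ for all $i$ and $H$ is degenerate.
\end{proof}

Put $L=\log M$, $\mu_n=N(H,p)$ and $\kappa_n=\theta^\Lambda M^BL^d$. Consider the affine functions $z_i$, $z_i-\frac12$, $z_i-1$ and $z_e$, for $i\in V$ and $e\in E$. Let $F_n$ be the set of points of $F$ at which each of these functions that does not vanish identically on $F$ has absolute value at least $L^{-1/4}$. For an integer $R\ge k$, let
\[
W_0=[R],\qquad W_\zeta=\{v:M^\zeta/R<v\le RM^\zeta\}\quad(\zeta=\tfrac12,1).
\]
An injection $f:V(H)\to[n]$ is \emph{$R$-regular} if
\begin{enumerate}[(R1),nosep]
\item $f(V_\zeta)\subseteq W_\zeta$ for $\zeta\in\{0,\frac12,1\}$, and
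\item there is $z\in F_n$ with $|\log f(i)-Lz_i|\le\sqrt L$ for all $i\in\Vf$.
\end{enumerate}
We write $\Nr(q)$ and $\Ni(q)$ for the contributions to $N(H,q)$ of regular and irregular injections. Both conditions become weaker, or stay the same, as $R$ grows. For fixed $R$ and regular $f$, the set $f(\Vf)$ lies in $[M]$ and avoids $W_0\cup W_{1/2}\cup W_1$. Moreover, $f(i)f(j)/M$ tends to infinity on sparse edges $\{i,j\}$ and to zero on saturated ones. Hence, uniformly,
\begin{equation}\label{eq:factor}
p_{f(i)f(j)}\sim w_{f(i)}w_{f(j)}/\ell\ \text{ on sparse edges},\qquad p_{f(i)f(j)}\to1\ \text{ on saturated edges}.
\end{equation}

\begin{lemma}\label{lem:boxes}
For fixed $\tau\ge0$, let $\cW_\tau$ be the set of pairs with $uv\le k\me^{2\tau+2}M$. There is $c>0$, independent of $\tau$, such that $\mu_n\ge c\kappa_n$ and $\E[N(H)\mid\cW_\tau\subseteq G]\ge c\,\me^{(1-s)\tau}\kappa_n$.
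\end{lemma}
\begin{proof}
Choose $cL^d$ points of $F_n$ at mutual sup-distance at least $1/L$. For each such point $z$, consider the injections with $f(i)\le k$ for $i\in V_0$ and $\me^\tau M^{z_i}<f(i)\le\me^{\tau+1}M^{z_i}$ for $i\in V\setminus V_0$. These sets of injections are disjoint, and their members are $R$-regular for a suitable $R$. They map all tight and saturated edges into $\cW_\tau$. By \eqref{eq:leaf} and \eqref{eq:factor}, the sparse edges and the leaves of the injections attached to $z$ contribute a total of at least
\[
c\,\theta^\Lambda M^{s\cdot\#\{\text{sparse edges}\}}\prod_{i\in V\setminus V_0}(\me^\tau M^{z_i})^{1-s\sigma_i}\ \ge\ c\,\theta^\Lambda M^B\me^{(1-s)\tau}.
\]
Here we used $\theta^2/\ell=M^s$, $\Psi(z)=B$ and Lemma~\ref{lem:LP}(iii). Lemma~\ref{lem:moment}(ii) now gives the second claim. The first follows by taking $\tau=0$, since $p\ge c$ on $\cW_0$.
\end{proof}

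\subsection{Effective ranks}
Fix $K\ge1$, and let $P$ be any graph on $[n]$ with at most $KM$ edges. Until the end of this section, constants may depend on $K$ but not on $P$. Define the \emph{effective rank} of a vertex, and the corresponding classes, by
\[
\rho(v)=\min\{v,\ KM/\deg_P(v)\}\ge1,\qquad\cV_b=\{v:\me^b\le\rho(v)<\me^{b+1}\},\quad b=0,1,\dots
\]
At most $3x$ vertices have $\rho(v)<x$, so $|\cV_b|\le3\me^{b+1}$. For $v\in\cV_b$ and $v'\in\cV_{b'}$,
\begin{equation}\label{eq:classes}
\deg_P(v)\le KM\me^{-b}\le n^{-c}\theta\me^{-sb},\qquad w_v\le C\theta\me^{-sb},\qquad p_{vv'}\le C\me^{-s(b+b'-L)_+}.
\end{equation}
Expand $N(H,p+P)$ into \emph{terms}. A term consists of an injection $f$ and a choice of $p$ or $P$ for each edge of $H$. An edge for which $P$ is chosen is called \emph{planted}. The \emph{type} of the term is the vector $\bb=(b_i)_{i\in V}$ with $f(i)\in\cV_{b_i}$. We write $\bar b_e=b_i+b_j-L$ for $e=\{i,j\}\in E$. Let $S(J,\bb)$ be the sum of the terms of type $\bb$ whose set of planted edges in $E$ is $J$, divided by $\theta^\Lambda M^B$.

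\begin{lemma}\label{lem:key}
\begin{enumerate}[(i)]
\item Let $e=\{i,j\}\in J$ and $Q\subseteq\cV_{b_i}\times\cV_{b_j}$. The terms with $(f(i),f(j))\in Q$ contribute at most $C(|Q|/M)\exp(-\bar b_e+s(\bar b_e)_+)$ to $S(J,\bb)$.
\item With $\beta=\max_{e\in J}(\bar b_e)_+$, or $\beta=0$ if $J=\emptyset$, we have $S(J,\bb)\le C\exp(-c\operatorname{dist}(\bb,LF)-c\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:leaf} and \eqref{eq:classes}, summing over the leaves gives a factor of at most $C\theta^\Lambda\prod_l\me^{-s\lambda_lb_l}$. Each edge $e'\in E\setminus J$ gives a factor of at most $C\me^{-s(\bar b_{e'})_+}$. It remains to count the maps on $V$. We may assume that $b_l\le L+\log K$ for every endpoint $l$ of an edge of $J$, since otherwise $\cV_{b_l}$ meets no edge of $P$.

(i) Order $V$ so that $i$ and $j$ come first. Put $a_i=b_i$ and $a_j=b_j$. For every later vertex $l$, let $a_l$ be the minimum of $b_l$ and of the numbers $(L-b_{l'})_+$, where $l'$ ranges over the earlier vertices with $\{l',l\}\in J$. We can choose $f(l)$ either from $\cV_{b_l}$ or among the $P$-neighbors of $f(l')$. So there are at most $C|Q|\prod_{l\ne i,j}\me^{a_l}$ maps. By construction $0\le a_l\le b_l$, and $a_{l'}+a_l\le L+\log K$ on every edge $\{l',l\}\in J\setminus\{e\}$. The terms in question therefore sum to at most
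\[
C\theta^\Lambda|Q|\exp\big(-b_i-b_j+s(\bar b_e)_++L\Psi(\boldsymbol a/L)\big).
\]
Since $\Psi\le B$ and $b_i+b_j=L+\bar b_e$, this proves (i).

(ii) Choosing every $f(l)$ freely from $\cV_{b_l}$ gives
\[
S(J,\bb)\le C\exp\big(L\Psi(\bb/L)-LB+|E|\beta\big)\le C\exp\big(-c\operatorname{dist}(\bb,LF)+|E|\beta\big).
\]
The second step is Hoffman's error bound~\cite{Hof}: a piecewise linear concave function on a polyhedron decreases at least linearly in the distance from its set of maximizers. If $\beta>0$, then (i) with $|Q|\le2KM$ also gives $S(J,\bb)\le C\me^{-(1-s)\beta}$. A weighted geometric mean of the two bounds proves (ii).
\end{proof}

This proof bounds each factor separately. Hence, if on some set of terms one specified factor is smaller than the bound used above by a factor $\delta$, then Lemma~\ref{lem:key} holds for those terms with an extra factor $\delta$.

\begin{proposition}\label{prop:planted}
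Fix $K\ge1$.
\begin{enumerate}[(i)]
\item Uniformly over $|P|\le KM$, we have $N(H,p+P)=O(\kappa_n)$. The terms in which a leaf edge, a sparse edge, or a tight edge inside $\Vf$ is planted sum to $o(\kappa_n)$.
\item For all $\eps,\chi>0$ there are $R$ and a family $\cD=\cD_n$, closed under taking subgraphs, such that $\Prob(G\notin\cD)\le\me^{-\chi M}$, and $\Ni(p+P)\le\eps\kappa_n$ for every $P\in\cD$ with $|P|\le KM$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $D\ge1$, call a type \emph{central} if $\|\bb-Lz\|_\infty\le D$ for some $z\in F_n$. At most $C(1+t)^kL^d$ types lie within distance $t$ of $LF$. For fixed $D$, only $o(L^d)$ lie within distance $D$ of $L(F\setminus F_n)$. By Lemma~\ref{lem:key}(ii), all terms together sum to $O(\kappa_n)$, and those of non-central type sum to at most
\begin{equation}\label{eq:noncentral}
(C\me^{-cD}+o(1))\kappa_n .
\end{equation}
Below, $C'$ denotes constants that depend only on $K$ and $D$. There are at most $C'L^d$ central types. They satisfy $|\bar b_e|\le2D$ on tight edges and $\bar b_e\ge L^{3/4}-2D$ on sparse edges.

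\smallskip\noindent\textbf{Proof of (i).}
By \eqref{eq:noncentral} it suffices to treat the central types for each fixed $D$. A planted leaf edge gives an extra factor $n^{-c}$ by \eqref{eq:classes}. A planted sparse edge gives $S(J,\bb)=o(1)$ by Lemma~\ref{lem:key}(ii). Finally, let a tight edge $\{i,j\}\subseteq\Vf$ be planted. By Lemma~\ref{lem:key}(i), $S(J,\bb)\le C'|P\cap(\cV_{b_i}\times\cV_{b_j})|/M$. The sum of this bound over $(b_i,b_j)$ is at most $2KC'$. Since $z_i$ is not constant on $F$, at most $C'L^{d-1}$ central types have a given value of $b_i$. These terms therefore sum to $O(\kappa_n/L)$.

\smallskip\noindent\textbf{Proof of (ii): the family $\cD$.}
Fix $D$ so that \eqref{eq:noncentral} is at most $\eps\kappa_n/3$, and put $\Delta=6\me^{2D+1}$. We will choose $\eta>0$ small, and then $Y$ large. Let $\cD$ consist of the graphs in which
\begin{enumerate}[(D1),nosep]
\item every set of at most $\Delta\sqrt M$ vertices spans at most $\eta M$ edges $\{u,v\}$ with $uv\ge YM/\Delta$;
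\item any two vertices have at most $\eta M$ common neighbors $v\ge YM/\Delta$;
\item every vertex $u\ge Y$ has at most $\eta M$ neighbors $v\le\Delta YM$.
\end{enumerate}
Fix the set, the two vertices, or the vertex in one of these conditions. The condition then counts how many members of a family of disjoint edge sets, each of size one or two, are present. By \eqref{eq:basic} and $s>\frac12$, the sum of $\prod_ep_e$ over the family is at most, respectively,
\[
C'MY^{-s},\qquad\sum_{v\ge YM/\Delta}C(M/v)^{2s}\le C'MY^{1-2s},\qquad\sum_{v\le\Delta YM}C\Big(\frac M{Yv}\Big)^s\le C'MY^{1-2s}.
\]
By Lemma~\ref{lem:switch}, $j=\lceil\eta M\rceil$ members are present with probability at most $(C'MY^{1-2s})^j/j!$. A union bound gives
\[
\Prob(G\notin\cD)\le n^{O(\sqrt M)}\big(C'Y^{1-2s}/\eta\big)^{\eta M}\le\me^{-\chi M}
\]
once $Y$ is large enough in terms of $\eta$.

\smallskip\noindent\textbf{Proof of (ii): the count.}
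Call $v$ \emph{promoted} if $v>Y\rho(v)$, and take $R>Y\me^{D+1}+k$. If a term has central type and no vertex of $f(V)$ is promoted, then $\me^{b_i}\le f(i)\le Y\me^{b_i+1}$ for all $i$, so $f$ is $R$-regular. It remains to bound the terms of central type in which some $f(i)$ is promoted. By (i), we may assume that no leaf edge, no sparse edge and no tight edge inside $\Vf$ is planted.

Suppose first that $i$ has a leaf, or meets a sparse or tight edge that is not planted. Since $f(i)>Y\me^{b_i}$, the corresponding factor improves on \eqref{eq:classes} by $C'Y^{-s}$. These terms sum to at most $C'Y^{-s}\kappa_n$.

Otherwise $\sigma_i=0$. By Lemma~\ref{lem:LP}(iii), at least two tight edges meet $i$. All of them are planted, so $i\notin\Vf$. Let $\{i,j\}$ be one of them. There are three cases.
\begin{itemize}
\item If $i\in V_{1/2}$, then $f(i)f(j)\ge YM/\Delta$ and $|\cV_{b_i}\cup\cV_{b_j}|\le\Delta\sqrt M$. We apply (D1).
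\item If $i\in V_1$, then $f(i)\ge YM/\Delta$, and $f(i)$ is a common $P$-neighbor of two of the at most $\Delta$ vertices with $\rho<\me^{D+1}$. We apply (D2).
\item If $i\in V_0$, then $j\in V_1$. We may assume that $f(j)$ is not promoted, since otherwise the term has been counted already. Then $f(i)>Y$, $f(j)\le\Delta YM$ and $|\cV_{b_i}|\le\Delta$. We apply (D3).
\end{itemize}
In each case $(f(i),f(j))$ lies in a set $Q$, depending only on $P$ and $\bb$, with $|Q|\le C'\eta M$. By Lemma~\ref{lem:key}(i), these terms sum to at most $C'\eta\kappa_n$. As $C'$ depends on neither $\eta$ nor $Y$, we can make $C'(\eta+Y^{-s})\le\eps/3$.
\end{proof}

\section{LD for subgraph counts (proofs of Theorems~\ref{thm:cliques} and~\ref{thm:main})}\label{sec:window}
\subsection{Reduction to a window}
Given $R$, let $\cW$ be the window formed by the pairs inside $W_{1/2}$ and the pairs between $W_0$ and $W_1$. It has $O(M)$ pairs, and $p\ge c_R>0$ on it. For an array $q$ on $\cW$, define
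\[
T_{n,R}(q)=\sum_f\ \prod_{i\in V\setminus\Vf}M^{-z_i}\Big(\frac{w_{f(i)}}{\theta M^{-sz_i}}\Big)^{\sigma_i}\prod_eq_{f(e)} .
\]
Here $z_i$ is the constant value of the coordinate on $F$, the sum is over the injections of $V\setminus\Vf$ satisfying (R1), and $e$ runs over the tight edges outside $\Vf$. Let $T_R(U,\nu)$ be defined like $T(U,\nu)$, but with all integrals restricted to $(1/R,R]$ and with $f(V_0)\subseteq[R]$. Then $T_R\uparrow T$ as $R\to\infty$. By Assumption~\ref{ass}, $T_{n,R}(p)\to T_R^0:=T_R(U_0,\nu^0)>0$.

\begin{proposition}\label{prop:reduce}
We have $T^0\in(0,\infty)$, and there is a sequence $Z_n=\Theta(\kappa_n)$ with $\E N(H)\sim\mu_n\sim Z_nT^0$ and the following property. For all $\eps,\chi>0$ and every sufficiently large $R$,
\begin{gather}
\Prob\big(\Ni(G)>\eps Z_n\big)\le\me^{-\chi M},\label{eq:irr}\\
\Prob\big(\Nr(G)>(T_{n,R}(G)+\eps)Z_n\big)\le\me^{-\chi M},\label{eq:reg}\\
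\E[N(H)\mid g]\ge(1-o(1))Z_nT_{n,R}(g)\quad\text{uniformly in }g\subseteq\cW.\label{eq:condmean}
\end{gather}
\end{proposition}
\begin{proof}
A regular injection maps the tight edges outside $\Vf$ into $\cW$, and it maps no other edge of $E$ into $\cW$. By \eqref{eq:leaf} and $\deg_\cW(v)=o(w_v)$, summing over its leaves gives $(1+o(1))\prod_iw_{f(i)}^{\lambda_i}$, both for $p$ and for $p^g$. With \eqref{eq:factor}, the sum over regular injections thus factorizes:
\begin{equation}\label{eq:Z}
\Nr(p)=(1+o(1))Z_nT_{n,R}(p),\qquad\Nr(p^g)=(1+o(1))Z_nT_{n,R}(g),
\end{equation}
where
\[
Z_n=\ell^{-\#\{\text{sparse edges}\}}\prod_{i\in V\setminus\Vf}M^{z_i}(\theta M^{-sz_i})^{\sigma_i}\ \sum_f\prod_{i\in\Vf}w_{f(i)}^{\sigma_i}\prod_{e\subseteq\Vf\text{ tight}}p_{f(e)} .
\]
The last sum is over the injections of $\Vf$ satisfying (R2), so $Z_n$ does not depend on $R$.

Lemma~\ref{lem:boxes} and Proposition~\ref{prop:planted} with $P=\emptyset$ give $\mu_n=\Theta(\kappa_n)$ and $\lim_R\limsup_n\Ni(p)/\mu_n=0$. Together with $\Nr(p)\sim Z_nT^0_R$, this yields $Z_n=\Theta(\kappa_n)$, $T^0<\infty$ and $\mu_n\sim Z_nT^0$. Lemma~\ref{lem:switch} gives $\E N(H)\le(1+o(1))\mu_n$. Lemma~\ref{lem:moment}(ii), applied to regular injections, gives the matching lower bound and also \eqref{eq:condmean}.

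For \eqref{eq:irr}, take $r=\lceil(\chi+1)M\rceil$ and $K=(\chi+2)e_H$. Proposition~\ref{prop:planted}(ii) provides $R$ and $\cD$ such that $\Prob(G\notin\cD)\le\me^{-(\chi+1)M}$, and $\Ni(p+P)\le\eps Z_n/3$ for $P\in\cD$ with $|P|\le re_H$. Lemma~\ref{lem:moment}(iii) with the empty window and Markov's inequality give $\Prob(\Ni(G)>\eps Z_n,\ G\in\cD)\le\me^{-r}$. Increasing $R$ only decreases $\Ni$.

For \eqref{eq:reg}, fix $R$ and any $K$, and let $P$ be disjoint from $\cW$ with $|P|\le KM$. For a regular injection, $P$ does not affect the tight edges outside $\Vf$. By \eqref{eq:factor}, it changes the factor of a saturated edge by $1+o(1)$. All other edges are covered by Proposition~\ref{prop:planted}(i). Since $p^g\le p/c_R$, we obtain
\[
\Nr(p^g\vee P)\le(1+o(1))\Nr(p^g)+o(\kappa_n)\le(T_{n,R}(g)+\eps/3)Z_n .
\]
Apply Lemma~\ref{lem:moment}(iii) with $r=\lfloor KM/e_H\rfloor$ and no restriction on $G$. As $T_{n,R}$ is bounded, the conditional probability given $g$ of the event in \eqref{eq:reg} is at most $(1-c)^r$, where $c>0$ depends on $R$ and $\eps$ but not on $K$. Now take $K$ large.
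\end{proof}

\subsection{LD inside the window}
The upper bound below uses the method of covering by convex sets from~\cite{CV,CoD}. We need two standard facts on the cut norm $\|X\|_\square=\max_{S,S'}|\sum_{u\in S,v\in S'}X_{uv}|$ of $m\times m$ matrices. First, the weak regularity lemma~\cite{FK} implies that, for fixed $\delta$, the symmetric $[0,1]$-valued matrices can be covered by $\me^{O(m)}$ balls of radius $\delta m^2$. Second, by the counting lemma~\cite[Chapter~10]{Lov}, homomorphism densities with bounded vertex weights are Lipschitz with respect to $m^{-2}\|\cdot\|_\square$.

\begin{lemma}\label{lem:window}
Fix $R$, $t\in\mathbb R$ and $\eps>0$.
\begin{enumerate}[(i)]
\item $\Prob(|T_{n,R}(G)-T^0_R|>\eps)\le\me^{-cM}$ for some $c=c(R,\eps)>0$.
\item For every profile, $\liminf M^{-1}\log\Prob(|T_{n,R}(G)-T_R(U,\nu)|<\eps)\ge-\cI(U,\nu)$.
\item $\limsup M^{-1}\log\Prob(T_{n,R}(G)\ge t)\le-\inf\{\cI:T_R\ge t-\eps\}$, and\\
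$\limsup M^{-1}\log\Prob(T_{n,R}(G)\le t)\le-\inf\{\cI:T_R\le t+\eps\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:moment}(i), we may assume that the edges in $\cW$ are independent. Group them into $O(M)$ \emph{sites}. Each pair inside $W_{1/2}$ is a site with values in $\{0,1\}$. Each $v\in W_1$ is a site whose value is its neighborhood $\xi\subseteq[R]$. Changing one site changes $T_{n,R}$ by $O(1/M)$, so (i) follows from the bounded differences inequality.

The \emph{cell} of the site $\{u,v\}$ is the square $((u-1,u]\times(v-1,v])/\sqrt M$ together with its mirror image. The cell of $v\in W_1$ is the interval $(v-1,v]/M$. By Assumption~\ref{ass}, the law of each site is uniformly within $o(1)$, in total variation, of the law that the typical profile prescribes at any point of its cell.

We may replace the law of the sites by any product law $\Pi$ with this property. Indeed, the two laws can be coupled so that, for each $\delta>0$, they differ at more than $\delta M$ sites with probability less than $\me^{-\chi M}$ for every $\chi$. The resulting change in $T_{n,R}$ is absorbed in $\eps$. For a product law $Q$ on the sites, write $\bar T(Q)=\E_QT_{n,R}$.

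\smallskip\noindent\textbf{Proof of (ii).}
Let $\Pi$ and $Q$ be the product laws obtained by averaging $(U_0,\nu^0)$ and $(U,\nu)$ over the cells, with $\xi$ restricted to $[R]$. By convexity and the data processing inequality, $\KL(Q\|\Pi)\le M\cI(U,\nu)$. Cell averages converge in $L^1$, so $\bar T(Q)\to T_R(U,\nu)$. By bounded differences, the event $\mathcal E$ in (ii) has $Q(\mathcal E)\to1$. The claim follows from the inequality $-Q(\mathcal E)\log\Pi(\mathcal E)\le\KL(Q\|\Pi)+\log2$.

\smallskip\noindent\textbf{Proof of (iii).}
We prove the first bound. Let $\Pi$ include each pair of $\cW$ independently, with probability equal to the infimum of its typical probability over the cell. Regard a configuration as a deterministic product law. To a product law $Q$ attach its matrix of edge probabilities on $W_{1/2}$, and the finitely many numbers
\[
\sum_{v\in W_1}(w_vM^s/\theta)^{\sigma}\,Q_v(S\subseteq\xi),\qquad\sigma\in\{0,1\},\quad S\subseteq[R].
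\]
Measure distances by $1/M$ times the sum of the cut distance between the matrices and the differences between these numbers. The function $\bar T$ is Lipschitz for this distance, up to an additive error $o(1)$. For each $\delta>0$, all configurations are covered by $\me^{O(\sqrt M)}$ balls of radius $\delta$.

Let $\mathcal B$ be such a ball with $\Pi(\mathcal B)>0$ that contains a configuration with $T_{n,R}\ge t$. Let $Q$ be the product of the site marginals of $\Pi(\cdot\mid\mathcal B)$. By convexity $Q\in\mathcal B$, so $\bar T(Q)\ge t-\eps/2$ if $\delta$ is small. Since $\Pi$ is a product law,
\[
-\log\Pi(\mathcal B)=\KL\big(\Pi(\cdot\mid\mathcal B)\,\|\,\Pi\big)\ge\KL(Q\|\Pi).
\]
We now turn $Q$ into a profile. At a point of a cell, sample the site from $Q$. Then add each missing edge independently, with the probability that would turn the law $\Pi$ of the site into the typical law at that point. Outside the cells, and for the hubs $h>R$, use the typical law independently. By data processing, this profile has $\cI\le\KL(Q\|\Pi)/M$. Since edges were only added, it has $T_R\ge\bar T(Q)-o(1)\ge t-\eps$. A union bound over the balls finishes the proof. For the second bound, use suprema over the cells and delete edges instead of adding them.
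\end{proof}

\subsection{The upper tail}
Put $\Phi(t)=\inf\{\cI(U,\nu):T(U,\nu)\ge t\}$, which is non-decreasing in $t$.

\begin{lemma}\label{lem:cont}
If $H$ is anchored, then $\Phi$ is finite and continuous.
\end{lemma}
\begin{proof}
Starting from the typical profile, set $U=1$ on $(1,y]^2$ and add $[k]$ to $\xi$ for $x\in(1,y]$. The entropy is finite. Since $\sigma_i\le1$ on $V_{1/2}\cup V_1\ne\emptyset$, the value of $T$ tends to infinity with $y$. So $\Phi$ is finite.

For continuity, take a profile with $\cI\le b$. We may assume that $T^{\rm core}(U)\ge T^{\rm core}(U_0)$ and $T^{\rm hub}(\nu)\ge T^{\rm hub}(\nu^0)$, since otherwise we can replace $U$ by $U_0$ or $\nu$ by $\nu^0$. Note that $\KL(q\|q')\ge\frac18$ when $q\ge\frac12$ and $q'\le\frac14$. Hence there is $y$, depending only on $b$, such that
\begin{itemize}[nosep]
\item $U\le\frac12$ on all but a fraction $k^{-2}$ of $(y,2y]^2$, and
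\item $\max_{h\le k}\nu_x(h\in\xi)\le\frac12$ for at least half of the $x\in(y,2y]$.
\end{itemize}
Replace $U$ by $U+\delta(1-U)$ on $(y,2y]^2$. For $x\in(y,2y]$, add $[k]$ to $\xi$ with probability $\delta$. By convexity, and because $\nu_x^0$ is a product law, $\cI$ increases by at most $C_b\delta$. By the two properties of $y$, the value of $T$ increases by at least $c_b\delta^{e_H}$. Thus $\Phi(t+c_b\delta^{e_H})\le\Phi(t)+C_b\delta$ whenever $\Phi(t)<b$, which proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=(1+a)T^0$, and let $\mathcal U$ be the upper tail event. By Proposition~\ref{prop:reduce}, for all $\eps,\chi>0$ and large $R$,
\begin{equation}\label{eq:ub}
\Prob(\mathcal U)\le\Prob\big(T_{n,R}(G)\ge t-3\eps\big)+2\me^{-\chi M}.
\end{equation}

\smallskip\noindent\textbf{Anchored graphs.}
Since $T_R\le T$, Lemma~\ref{lem:window}(iii) gives $\limsup M^{-1}\log\Prob(\mathcal U)\le-\min\{\chi,\Phi(t-4\eps)\}$. Conversely, take a profile with $T\ge t+4\eps$, and a large $R$ with $T_R>t+3\eps$. By Lemma~\ref{lem:window}(ii), the event $T_{n,R}(G)>t+2\eps$ has probability at least $\me^{-M(\cI+o(1))}$. Given any $g$ in this event, \eqref{eq:condmean} and \eqref{eq:reverse} show that $\mathcal U$ has conditional probability at least $cn^{-k}$. Hence $\liminf M^{-1}\log\Prob(\mathcal U)\ge-\Phi(t+4\eps)$.

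Let $\eps\to0$ and $\chi\to\infty$. By Lemma~\ref{lem:cont}, the limit is $-\Phi(t)$. It is strictly negative by \eqref{eq:ub} and Lemma~\ref{lem:window}(i), since $T^0_R\le T^0<t$.

\smallskip\noindent\textbf{Floating graphs.}
Now there are no tight edges outside $\Vf$, so $T_{n,R}(G)$ is deterministic and tends to $T^0_R\le T^0$. Thus \eqref{eq:ub} gives $\Prob(\mathcal U)\le2\me^{-\chi M}$ for every $\chi$. For the other bound, use Lemma~\ref{lem:boxes} to fix $\tau$ with $\E[N(H)\mid\cW_\tau\subseteq G]\ge2(1+a)\E N(H)$. The window $\cW_\tau$ has $O(M\log n)$ pairs, and $p$ is bounded below on it. Lemma~\ref{lem:moment}(i) and \eqref{eq:reverse} give $\Prob(\mathcal U)\ge\me^{-O(M\log n)}$.
\end{proof}

\subsection{The lower tail}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
For a clique, $V=V_{1/2}$ and $T=T_{K_k}$, so the upper tail is a case of Theorem~\ref{thm:main}. We prove the lower tail for any $H$ without leaves and with $V=V_{1/2}$. Then $T$ depends only on $U$, $Z_n=M^{k/2}$, and $\Nr(G)=Z_nT_{n,R}(G)$ exactly. Let $\Phi^-(t)=\inf\{\cI(U):T(U)\le t\}$.

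Replacing $U$ by $\min(U,U_0)$ increases none of $\cI$, $T$ and $T_R$, so we may assume $U\le U_0$. Then
\begin{equation}\label{eq:trunc}
T(U)\le T_R(U)+T^0-T^0_R .
\end{equation}
Setting $U=0$ on $(1/R,R]^2$ costs finite entropy, because $\phi<1$. With \eqref{eq:trunc}, this shows that $\Phi^-(t)<\infty$ for $t>0$. If $T(U)\le t$ and $T^0-T_R^0\le t/2$, multiply $U$ by $1-\delta$ on $(1/R,R]^2$. By convexity this costs at most $C_R\delta$, and by \eqref{eq:trunc} it yields $T\le(1-\delta/2)t$. So $\Phi^-$ is continuous on $(0,\infty)$.

Let $t=(1-a)T^0$, let $\eps$ be small and let $R$ be large. The lower tail event implies $T_{n,R}(G)\le t+\eps$. By Lemma~\ref{lem:window}(iii) and \eqref{eq:trunc}, its probability is at most $\me^{-M(\Phi^-(t+3\eps)-o(1))}$. By Lemma~\ref{lem:window}(i), it is also at most $\me^{-cM}$. Conversely, the event holds when $T_{n,R}(G)\le t-2\eps$ and $\Ni(G)\le\eps Z_n$. By Lemma~\ref{lem:window}(ii), and \eqref{eq:irr} with $\chi>\Phi^-(t-3\eps)$, this has probability at least $\me^{-M(\Phi^-(t-3\eps)+o(1))}$. Let $\eps\to0$.
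\end{proof}

\section{LD for floating graphs (proof of Theorem~\ref{thm:even})}\label{sec:even}
Let $H$ be as in Theorem~\ref{thm:even}, with Hamilton cycle $C_k$, and let $\mathcal U$ be the upper tail event. Here $B=k/2$, $d=1$ and $V=\Vf$. In this section $K=L^{2/k}\le\sqrt L$. By Proposition~\ref{prop:reduce} and \eqref{eq:Z},
\[
\E N(H)\sim\Nr(p)\sim\mu_n=\Theta\big((KM)^{k/2}\big).
\]
Since $\log K\sim\frac2k\log\log n$, we must show that
\begin{equation}\label{eq:goal}
-\log\Prob(\mathcal U)\sim\tfrac12(a\mu_n)^{2/k}\,s\log K .
\end{equation}

\subsection{Lower bound}
Let $h=\lceil((a+\eps)\mu_n)^{1/k}\rceil$, and let $\cW$ be the window of all pairs inside $[h]$. On it $p\ge cK^{-s}$, so Lemma~\ref{lem:moment}(i) gives $\Prob(\cW\subseteq G)\ge\exp(-(1+o(1))\frac12h^2s\log K)$. Every regular injection uses a vertex with label at least $\sqrt M\exp(L^{3/4}-\sqrt L)>h$. Counting the regular copies and the copies inside $[h]$ separately, Lemma~\ref{lem:moment}(ii) gives $\E[N(H)\mid\cW\subseteq G]\ge(1+a+\eps-o(1))\mu_n$. Apply \eqref{eq:reverse} and let $\eps\to0$.

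\subsection{Upper bound}
Let $r=\lceil KM\log^2K\rceil$ and $m=re_H=MK^{1+o(1)}$.

\begin{lemma}\label{lem:cycle}
Uniformly over $|P|\le m$, we have $N(H,p\vee P)\le(1+o(1))\big(\mu_n+N(C_k,P)\big)$.
\end{lemma}
\begin{proof}
By \eqref{eq:basic} and $s>\frac12$, we have $p_{uv}\le C\sqrt{M/uv}$ and $\sum_vp_{uv}v^{-1/2}\le C\sqrt{M/u}$. The Schur test and induction on $j$ then give
\begin{equation}\label{eq:schur}
\|p\|_{\rm op}\le C\sqrt M,\qquad(p^j)_{uv}\le C^jM^{j/2}(uv)^{-1/2},
\end{equation}
where $p^j$ is the matrix power. Let $P'$ consist of the edges of $P$ with $uv\ge ML^{-1/4}$. On the other edges of $P$ we have $p\to1$ uniformly, so $p\vee P\le(1+o(1))(p+P')$. Expand this bound on the edges of $C_k$, and let $j$ be the number of cycle edges assigned to $P'$. When $j\ge1$, bound the chords by $1$.
\begin{itemize}
\item The term $j=k$ is at most $N(C_k,P)$.
\item For $2\le j<k$, each term is at most the trace of a product of $k$ matrices. As $\|P'\|_{\rm op}\le\|P'\|_{\rm HS}\le\sqrt{2m}$, it is at most $Cm^{j/2}M^{(k-j)/2}\le M^{k/2}K^{(k-1)/2+o(1)}=o(\mu_n)$.
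\item For $j=1$, \eqref{eq:schur} gives the bound $CmM^{k/2-1}L^{1/8}=o(\mu_n)$.
\item For $j=0$, expand the chords as well. Assigning all of them to $p$ gives $\mu_n$. If some chord is assigned to $P'$, apply \eqref{eq:schur} to the two arcs of the cycle between its endpoints. This gives the bound $CmM^{k/2-1}L^{1/4}=o(\mu_n)$.\qedhere
\end{itemize}
\end{proof}

Fix $\eps\in(0,a/3)$. Let $\cD$ be the family of graphs that have no subgraph $P$ with $|P|\le m$ and $N(C_k,P)\ge(a-\eps)\mu_n$. By Lemmas~\ref{lem:moment}(iii) and~\ref{lem:cycle}, $\Prob(\mathcal U,\ G\in\cD)\le\me^{-cr}$, which is negligible on the scale \eqref{eq:goal}. The next lemma therefore completes the proof of Theorem~\ref{thm:even}, on letting $\eps\to0$. Its pruning step follows the core argument of~\cite{HMS}.

\begin{lemma}
With $m_0=\frac12((a-3\eps)\mu_n)^{2/k}$, we have $\Prob(G\notin\cD)\le\exp(-(1-o(1))m_0s\log K)$.
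\end{lemma}
\begin{proof}
Fix a small $\eta>0$, and let $P\subseteq G$ witness $G\notin\cD$. First delete from $P$ the edges with $uv\le MK^{1-\eta}$. By the Schur test with the vector $(v^{-1/2})_v$, these edges form a matrix of operator norm at most $2(MK^{1-\eta})^{1/2}$. So we lose at most $C(MK^{1-\eta})^{1/2}m^{(k-1)/2}=o(\mu_n)$ labelled cycles. Next, repeatedly delete any edge that lies in fewer than $\eps\mu_n/m$ labelled $k$-cycles. The remaining graph $P^*$ has $N(C_k,P^*)\ge(a-3\eps)\mu_n$.

Since $C_k$ has a perfect matching, $N(C_k,P^*)\le(2|P^*|)^{k/2}$. An edge $\{u,v\}$ lies in at most $2k\deg(u)\deg(v)(2m)^{k/2-2}$ labelled cycles, where degrees are taken in $P^*$. Hence $m_0\le|P^*|\le m$, no vertex of $P^*$ has degree one, and every edge satisfies
\begin{equation}\label{eq:core}
uv>MK^{1-\eta},\qquad\deg(u)\deg(v)\ge mK^{-\eta}.
\end{equation}
Put $\zeta=K^{s(1-\eta)-2\eta}>1$. By Lemma~\ref{lem:switch},
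\begin{equation}\label{eq:union}
\Prob(G\notin\cD)\le\zeta^{-m_0}\sum_{P^*}\prod_{e\in P^*}2\zeta p_e,
\end{equation}
where the sum is over all graphs with these properties. By \eqref{eq:basic} and \eqref{eq:core}, each edge at a vertex $v$ has $2\zeta p_e\le CK^{-2\eta}\pi_v$, where $\pi_v=\min\{1,(KM/v)^s\}$.

Call a vertex \emph{big} if its degree is at least $L^2$. There are at most $2m/L^2$ big vertices, so they and their degrees can be chosen in $\me^{O(m/L)}=\me^{o(m_0)}$ ways. Fix this choice. By \eqref{eq:core}, the edges between big vertices lie in a fixed set of at most $4mK^\eta$ pairs. Any other non-isolated vertex has some degree $t\ge2$, and its neighbors are big vertices of degree at least $mK^{-\eta}/t$. There are at most $2tK^\eta$ such vertices, so its neighborhood can be chosen in at most $(2\me K^\eta)^t$ ways. The sum in \eqref{eq:union} is therefore at most
\[
\me^{o(m_0)}(1+CK^{-2\eta})^{4mK^\eta}\prod_v\Big(1+\sum_{t\ge2}(CK^{-\eta}\pi_v)^t\Big)\le\exp\Big(o(m_0)+CmK^{-\eta}+CK^{-2\eta}\sum_v\pi_v^2\Big).
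\]
Since $2s>1$, we have $\sum_v\pi_v^2\le CKM=O(m_0)$, and the right-hand side is $\me^{o(m_0)}$. Letting $\eta\to0$ proves the lemma.
\end{proof}

\subsection{The path on four vertices}\label{sec:path}
Finally, we show that the bound in Theorem~\ref{thm:main}(ii) is attained. Let $H$ be the path on four vertices and $G$ the URG. Then $F=\{z\in[0,1]^2:z_1+z_2=1\}$, so $H$ is floating and $\mu_n=\Theta(\ell M\log n)$. Put $X(q)=\sum_{u\ne v}w_uw_vq_{uv}$. Then $N(H)\le X(G)$, and $X(p)\sim\mu_n$ by \eqref{eq:leaf}. A pair with $p_{uv}<1/(1+\eta)$ has $w_uw_v<\ell/\eta$, so
\[
X(p\vee P)\le(1+\eta)X(p)+2\ell|P|/\eta .
\]
The proof of Lemma~\ref{lem:moment}(iii) applies verbatim to $X$. Taking $\eta=a/4$ and $r=\lceil cM\log n\rceil$ with $c$ small gives $\Prob(N(H)\ge(1+a)\E N(H))\le\me^{-c'M\log n}$ for some $c'>0$.

\end{document}
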